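# The vanishing surface tension limit for three-phase motion with constant normal velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of three planar interfaces with constant normal velocities and a common endpoint has infinitely many solutions. In 1996 Reitich and Soner proposed to select one by adding a small surface tension, and they proved convergence for symmetric configurations. We prove convergence without symmetry, for curved initial interfaces and for all times. We assume that the three products of mobility and surface tension are equal, and that the initial directions satisfy an explicit angle condition. The limit is the unique motion satisfying an entropy inequality at the junction. For three half-lines we compute the velocity of the junction. One exceptional relation between the velocities is excluded, and we show that in this case the limit can depend on the approximation of the initial data.

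## 1 Introduction

**Setting of the problem.** Let three curves $\Gamma_0,\Gamma_1,\Gamma_2$ issue from a moving point $P(t)$ and divide the plane into three phases. If only bulk energies drive the motion, as in the simplest model of recrystallization, each curve has a constant normal velocity:
$$V_i=c_i. \tag{1.1}$$
This law does not determine $P(t)$. Reitich and Soner [14] regularized it by
$$V_i=\mu_i(\varepsilon\sigma_i\kappa_i+F_i),\qquad \sum_i\sigma_i\tau_i=0\ \text{ at }P .$$
Here $\kappa_i$, $\tau_i$, $\mu_i$ and $\varepsilon\sigma_i$ are the curvature, unit tangent, mobility and surface tension of $\Gamma_i$. The constants $F_i$ are differences of bulk energies, so their sum is zero. The condition at $P$ is Young's law. Reitich and Soner argued that a unique motion is selected as $\varepsilon\to0$, and called it the *vanishing surface tension solution*.

We study this question when the products $\mu_i\sigma_i$ are equal, say to 1. This allows arbitrary Young angles and bulk energies, and includes the usual isotropic model. The system becomes
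$$V_i=c_i+\varepsilon\kappa_i,\qquad \sum_i\sigma_i\tau_i=0\ \text{ at }P,\qquad\text{where }\sum_i\sigma_ic_i=0. \tag{1.2}$$

The main obstacle is that (1.2) has no comparison principle. We write each curve as a graph over its own Young direction. The three slopes then solve viscous conservation laws, and their entropy fluxes cancel at the junction, however the junction moves. This gives an inequality that survives as $\varepsilon\to0$.

The inequality has a simple geometric content. One interface, which we call the *guide*, is always consumed by the junction. The junction runs along it with a definite minimal speed, and runs faster only when it also consumes a second interface. We deduce uniqueness from this description.

**Review of the literature.** Taylor [16] proposed a construction of solutions of (1.1) that does not use surface tension. Reitich and Soner [14] derived a weak formulation of the limit by a formal analysis, proved uniqueness for that formulation, and observed that it can differ from earlier proposals. Their convergence theorem concerns symmetric configurations. The model has been studied numerically, for instance in [18, 6], but we know of no convergence proof without symmetry.

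For curvature flow of networks without forcing, see [2, 13, 12, 9]. Our appendix adapts the integral curvature estimate of Mantegazza, Novaga and Tortorelli [13], and the angle-weighted form of Huisken's formula [8] used by Ilmanen, Neves and Schulze [9, Section 3].

Entropy conditions obtained by vanishing viscosity at a *fixed* junction are studied in [4, 1]. We follow the same strategy of passing to strong traces. The minimal speed plays a role similar to that of the flux limiter in [10]. The shifted paths in our uniqueness proof are a variant of a device from state-constraint problems [15].

**Summary.** Under the angle condition (A) below, we obtain:

- global smooth solutions of (1.2);
- convergence for all times to a unique limit, apart from one exceptional relation between the $c_i$;
- a formula for the junction velocity when the data are three half-lines;
- a continuum of limits for some data in the exceptional case.

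For three half-lines with equal surface tensions, (A) says that every sector is smaller than $240^\circ$. Data violating (A), and unequal products $\mu_i\sigma_i$, are not treated. We characterize the limit directly and do not use the weak formulation of [14].

**Organization of the paper.** Section 2 contains the statements and the known results that we use. Section 3 provides a uniform estimate and analyses the junction. Section 4 proves convergence, and Section 5 treats half-lines. Global existence for $\varepsilon>0$ is proved in Appendix A.

## 2 Main results

### 2.1 Main theorems

Put $e(\theta)=(\cos\theta,\sin\theta)$ and $n(\theta)=e(\theta+\pi/2)$. Curves are oriented away from the junction. A curve with tangent $e(\theta)$ has normal $n(\theta)$ and curvature $\kappa=\theta_s$.

Let $\sigma_0,\sigma_1,\sigma_2>0$ satisfy the strict triangle inequalities, and choose directions $\beta_i$ with $\sum\sigma_ie(\beta_i)=0$. The angles between consecutive directions are the Young angles. They are smaller than $\pi$, and we denote the least one by $\gamma$. Fix $b$ with $0<2b<\gamma$.

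**Definition 2.1.** A *triod* consists of a point $P$ and three Lipschitz arms
$$\Gamma_i=\{x\,e(\beta_i)+h_i(x)\,n(\beta_i): x\ge p_i\},$$
where $p_i=P\cdot e(\beta_i)$ and $h_i(p_i)=q_i:=P\cdot n(\beta_i)$, such that
$$|h_i'|\le\tan b. \tag{A}$$

We write $u_i=h_i'=\tan\varphi_i$, and extend $h_i$ by the constant $q_i$ for $x<p_i$. Since the $\beta_i$ can be rotated together, (A) only requires that the deviations $\varphi_i$, taken over all three arms, have oscillation less than $\gamma$. The arms lie in three cones that meet only at $P$. Young's law means that $\varphi_0=\varphi_1=\varphi_2$ at $P$.

A triod is *regular* if the $\varphi_i$ are smooth and eventually constant, and if Young's law and $\sum\sigma_i\kappa_i=0$ hold at $P$. An *approximation* of a triod is a family of regular triods, indexed by $\varepsilon$, whose junctions converge to $P$ and whose slopes converge to $u_i$ in $L^1_{\rm loc}$. Every triod has approximations: smooth the slopes and set them to zero near $P$ and near infinity. No rate of convergence is required.

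We assume that $\sum\sigma_ic_i=0$ and that the $c_i$ are not all zero. Then there is a unique vector $W_0\ne0$ with $W_0\cdot n(\beta_i)=c_i$ for all $i$. Rotate the plane so that $W_0=w_0e(0)$ with $w_0>0$, and give the index 0 to a direction closest to $W_0$. After a reflection, if necessary, we have
$$c_i=-w_0\sin\beta_i,\qquad \beta_2<\beta_0<\beta_1<\beta_2+2\pi,\qquad |\beta_0|\le\beta_1\le-\beta_2. \tag{2.1}$$

We call $\Gamma_0$ the *guide*. For $i=1,2$, let $\Omega_i$ be the open sector between $\Gamma_0$ and $\Gamma_i$, and let $\Omega_3$ be the remaining sector. Under (1.1), the arms $\Gamma_i$ and $\Gamma_0$ advance into $\Omega_i$ with signed speeds $v_i$ and $k_i$ respectively, where
$$v_1=-c_1,\qquad v_2=c_2,\qquad k_1=c_0,\qquad k_2=-c_0 .$$
The coefficients are *exceptional* if $\beta_1=-\beta_0$, that is, if $W_0$ bisects a Young angle. Finally, set
$$w_*=\begin{cases}v_1&\text{if }\beta_1\le\pi/2\quad\text{(Case I)},\\ w_0&\text{if }\beta_1>\pi/2\quad\text{(Case II)},\end{cases}\qquad \lambda_*=\sqrt{w_*^2-c_0^2}.$$

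**Definition 2.2.** An *admissible motion* is a family of triods, defined for $t\ge0$, such that $P(t)$ and $h_i(x,t)$ are Lipschitz and the following conditions hold.

1. In $\{x>p_i(t),\ t>0\}$, the function $h_i$ is a viscosity solution of
$$h_t=c_i\sqrt{1+h_x^2}. \tag{2.2}$$
2. The slopes have strong traces $\tan\phi_i(t)$: for every $T$,
$$\lim_{\rho\to0}\frac1\rho\int_0^T\!\!\int_0^\rho|u_i(p_i(t)+\xi,t)-\tan\phi_i(t)|\,d\xi\,dt=0 .$$
3. For almost every $t$ and every $a\in\mathbb R$,
$$\sum_{i:\ \phi_i(t)>a}\sigma_i\big(P'(t)\cdot n(\beta_i+a)-c_i\big)\ge0. \tag{E}$$

**Theorem 2.3 (Existence and compactness).**

(i) *For every $\varepsilon>0$ and every regular initial triod, (1.2) has a global solution that is smooth for $t>0$ and satisfies (A).*

(ii) *Start these solutions from an approximation of a triod $\Gamma(0)$. Every sequence $\varepsilon\to0$ has a subsequence along which $P^\varepsilon$ and $h_i^\varepsilon$ converge locally uniformly to an admissible motion starting from $\Gamma(0)$.*

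**Theorem 2.4 (The vanishing surface tension limit).** *Assume that the coefficients are not exceptional, and that the slope of the initial guide has a right-hand limit at every point. Then exactly one admissible motion starts from $\Gamma(0)$. For every approximation of $\Gamma(0)$, the solutions of (1.2) converge to it locally uniformly in space and in $t\in[0,\infty)$.*

The hypothesis on the guide holds for piecewise $C^1$ data. The arms may develop corners, and these may meet the junction.

Suppose next that $\Gamma(0)$ consists of three half-lines from the origin. Let $\theta_0$ be the direction of the guide and $\alpha_i$ the opening of $\Omega_i$. We call $i\in\{1,2\}$ *active* if $v_i>|c_0|$ and $\alpha_i<\arccos(-k_i/v_i)$.

**Theorem 2.5 (Three half-lines).** *If the coefficients are not exceptional, the limit is self-similar and $P(t)=t\,(\lambda e(\theta_0)+c_0n(\theta_0))$, where*
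$$\lambda=\max\big(\{\lambda_*\}\cup\{\Lambda_i: i\text{ active}\}\big),\qquad \Lambda_i=\frac{v_i+k_i\cos\alpha_i}{\sin\alpha_i}.$$

**Example 2.1.** Let $\sigma_i=1$, and let $\Omega_1,\Omega_2,\Omega_3$ have bulk energies $E_1\ge E_2>E_3$. Then $c_0=E_1-E_2$ and $v_i=E_i-E_3$, so the guide separates the two phases of highest energy. We find
$$\lambda_*=\sqrt{v_1^2-c_0^2}\quad\text{if }v_2\le c_0,\qquad \lambda_*=\frac{v_1+v_2}{\sqrt3}\quad\text{if }v_2>c_0 .$$
In the second case the junction is always faster than all three interfaces, and its minimal speed still depends on the Young angles. The exceptional case is $E_1>E_2=E_3$.

**Theorem 2.6 (The exceptional case).** *Let the coefficients be exceptional, so that $c_0=v_1=:v$, and let $\Gamma(0)$ consist of three half-lines from the origin.*

(i) *If $\alpha_1\le\pi$, the limit is unique. The junction moves along the bisector of $\Omega_1(0)$ with speed $v/\sin(\alpha_1/2)$.*

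(ii) *If $\alpha_1>\pi$, then for every unit vector $\nu$ with $\operatorname{dist}(\nu,\Omega_1(0)^c)=1$ there is an approximation of $\Gamma(0)$ for which $P^\varepsilon(t)\to vt\,\nu$.*

### 2.2 Theorems from the literature

For a convex function $\eta$, let $Q$ satisfy $Q'(u)=\eta'(u)u/\sqrt{1+u^2}$. The following facts are classical; see [3, Chapters 5 and 6] and [5, Chapter XI].

**Proposition 2.7.** *Let $p$ be Lipschitz, and let $h$ be a Lipschitz viscosity solution of $h_t=c\sqrt{1+h_x^2}$ in $O=\{x>p(t),\ t>0\}$.*

1. *The function $h$ is determined, up to any time, by its initial and lateral boundary values. Its slope $u$ satisfies $\eta(u)_t\le c\,Q(u)_x$ in distributions for every convex $\eta$.*
2. *If $c\ne0$, then $h$ is differentiable wherever $h_x$ exists. From each such point, a segment with $x'=-cu/\sqrt{1+u^2}$ runs backward in time until it reaches $\partial O$. Along it, $h$ is differentiable with constant gradient.*
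3. *Let $(x(t),y(t))$ have speed at most $|c|$, with $(x(t),t)\in O$. Then $y(t)-h(x(t),t)$ is nondecreasing if $c<0$ and nonincreasing if $c>0$.*

We call the segments in part 2 *characteristics*. They cannot cross in $O$. The corresponding point of the graph moves with velocity $c$ times the unit normal.

We also use the following special case of Vasseur's trace theorem [17]. It applies because the derivative of the flux is strictly monotone.

**Theorem 2.8 (Strong traces).** *If $c\neq0$, the slope in Proposition 2.7 has a strong trace on $x=p(t)$, in the sense of Definition 2.2.*

## 3 Main tools

### 3.1 Uniform continuity in time

In graph form, the equation in (1.2) reads
$$h_t=c_i\sqrt{1+h_x^2}+\varepsilon(\arctan h_x)_x. \tag{3.1}$$

**Lemma 3.1.** *Let a smooth solution of (1.2) satisfy (A), and put $\delta=|t-s|+\sqrt{\varepsilon|t-s|}$. Then*
$$|P(t)-P(s)|+\sup_x|h_i(x,t)-h_i(x,s)|\le C\delta,$$
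*where $C$ depends only on $b$ and the coefficients $\sigma_i,c_i$.*

*Proof.* 1. Let $\psi\ge0$ be a standard bump function of height 1 on a disc of radius comparable to $r$. On each arm,
$$\int\psi\kappa\,ds=-(\psi\varphi)(P)-\int\psi_s\varphi\,ds$$
is bounded by a constant. Therefore
$$\Big|\frac d{dt}\int_{\Omega_k(t)}\psi\Big|\le C(r+\varepsilon),\qquad k=1,2,3.$$
By (A), each set $\Omega_k(s)\cap B_r(P(s))$ contains such a disc. Taking $r=C_1\delta$ with $C_1$ large, we see that all three sectors at time $t$ meet $B_r(P(s))$.

If $|P(t)-P(s)|/r$ were large, this ball would meet at most one of the three cones at $P(t)$, and hence at most two sectors. This proves the estimate for $P$.

2. Average (3.1) over an interval of length $\delta$ that stays in the domain between the times $s$ and $t$. The average of $h_i$ changes by at most $C|t-s|(1+\varepsilon/\delta)\le C\delta$. Step 1 and (A) now give the estimate for $h_i$. $\square$

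### 3.2 The law at the junction

Since the Young angles are smaller than $\pi$, (2.1) gives
$$|\beta_0|<\tfrac\pi2,\qquad 0<\beta_1<\pi,\qquad -\tfrac{3\pi}2<\beta_2<-\tfrac\pi2,\qquad \beta_0<\beta_2+\pi<\beta_1.$$
The sum-to-product formulas then yield
$$\sin\beta_2<\sin\beta_1,\qquad v_2>k_2,\qquad v_1\ge k_1, \tag{3.2}$$
with $v_1=k_1$ only in the exceptional case. In Case I we have $|v_2|<v_1=w_*$. In Case II we have $|v_1|,|v_2|<w_*$. Outside the exceptional case, $\lambda_*>0$.

Fix a smooth nonincreasing function $\chi$ equal to 1 on $(-\infty,1/2]$ and to 0 on $[1,\infty)$. Put $\chi_\rho(\xi)=\chi(\xi/\rho)$ and $j_\rho=-\chi_\rho'$. Any Lipschitz solution of (2.2) satisfies
$$\frac d{dt}\int j_\rho(\xi)\,h_i(p_i+\xi,t)\,d\xi=\int j_\rho(\xi)\Big(p_i'u_i+c_i\sqrt{1+u_i^2}\Big)(p_i+\xi,t)\,d\xi. \tag{3.3}$$
If the slope has a strong trace, letting $\rho\to0$ gives
$$P'\cdot n(\beta_i+\phi_i)=c_i\quad\text{for almost every }t. \tag{3.4}$$

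Write $P'=w\,e(\omega)$, $r=w_0/w$ and $y_i=\beta_i+\phi_i-\omega$. Thus $y_i$ is the angle from the junction velocity to the arm $\Gamma_i$, and $\cos y_i>0$ means that the junction consumes this arm. By (3.4) and (A),
$$\sin y_i=r\sin\beta_i,\qquad y_2<y_0<y_1<y_2+2\pi, \tag{3.5}$$
and each of the three gaps is at least $\gamma-2b$. Put $Y_i=\arcsin(r\sin\beta_i)$.

**Lemma 3.2.** *For an admissible motion and almost every $t$, we can choose $\omega$ modulo $2\pi$ so that:*

1. *$y_0=Y_0$, $y_1\in\{Y_1,\pi-Y_1\}$ and $y_2\in\{Y_2,-\pi-Y_2\}$;*
2. *$w\ge w_*$;*
3. *if $w>w_*$, then $\cos y_i>0$ for some $i\in\{1,2\}$.*

*Outside the exceptional case, any $i\in\{1,2\}$ with $\cos y_i>0$ satisfies $v_i>|c_0|$ and $a_0\le|y_i-y_0|\le\pi-a_0$, for a fixed $a_0>0$.*

*Proof.* 1. Put $d_i=y_i-\beta_i$. With $z=a-\omega$, the terms in (E) are $\sigma_iw(\sin y_i-\sin(\beta_i+z))$, and the sum of all three is zero. Hence, if $d_i$ is strictly the smallest of the three numbers,
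$$\sin(\beta_i+z)\ge\sin y_i\quad\text{for $z$ between $d_i$ and the median of the $d_j$.} \tag{3.6}$$
The reverse inequality holds if $d_i$ is strictly the largest. In either case $\cos y_i\ge0$.

Suppose that $d_i=d_j$ with $i\ne j$. Then the sinusoid $\beta\mapsto\sin(\beta+d_i)-r\sin\beta$ vanishes at two points that are distinct modulo $\pi$, so it vanishes identically. Thus $r=1$, $d_i\in2\pi\mathbb Z$ and $\cos y_i=\cos\beta_i$.

2. Suppose that $\cos y_0<0$, and take $y_0\in(\pi/2,3\pi/2)$. By Step 1, $d_0$ lies strictly between $d_1$ and $d_2$, so $\cos y_1\ge0$ and $\cos y_2\ge0$. Now (3.5) forces
$$-\pi/2\le y_1-2\pi<y_2\le\pi/2 .$$
This contradicts $\sin\beta_2<\sin\beta_1$. We may therefore take $|y_0|\le\pi/2$.

The same contradiction excludes $y_1\ge3\pi/2$. It also excludes $y_2\le-3\pi/2$, which would give $-\pi/2<y_1<y_2+2\pi\le\pi/2$. This proves part 1.

3. In Case I, part 2 follows from (3.4). In Case II, suppose that $r>1$. The numbers
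$$\xi_1=\beta_1-\pi<\xi_0=\beta_0<\xi_2=\beta_2+\pi$$
lie in $(-\pi/2,\pi/2)$, and $f(\xi)=\arcsin(r\sin\xi)-\xi$ is strictly increasing on $[\xi_1,\xi_2]$. Part 1 gives
$$d_1\le f(\xi_1)<d_0=f(\xi_0)<f(\xi_2)\le d_2 .$$
But $\beta_1+f(\xi_1)=\pi-Y_1\in[\pi/2,\pi)$. So (3.6) fails for $i=1$ and $z$ slightly larger than $f(\xi_1)$. This proves part 2.

4. If $w>w_*$, then $\cos y_1$ and $\cos y_2$ are nonzero. If the $d_i$ are distinct, one of $d_1,d_2$ is a strict extreme, and Step 1 applies. Otherwise $w=w_0>w_*$, so $\beta_1<\pi/2$, and either alternative of Step 1 gives $\cos y_1>0$. This proves part 3.

Finally, if $\cos y_i>0$, then $|y_i|<\pi/2$, and (3.5) gives $v_i>-k_i$. Together with (3.2), this shows that $v_i>|c_0|$. Moreover,
$$\gamma-2b\le|y_i-y_0|\le\pi/2+\arcsin(|c_0|/w_*)<\pi. \qquad\square$$

### 3.3 The guide and the other arms

**Lemma 3.3.** *Consider an admissible motion with nonexceptional coefficients.*

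1. *If $c_0\ne0$, every characteristic of $h_0$ reaches $t=0$ at a point $x>p_0(0)$. If $c_0=0$, then $p_0$ is increasing and $h_0(x,t)=h_0(x,0)$ for $x\ge p_0(t)$.*
2. *Under the hypothesis of Theorem 2.4, the slope of the guide has a right-hand limit at the junction at every time.*

*Proof.* Put $\delta_0=\lambda_*\cos b>0$. By Lemma 3.2,
$$p_0'=\sqrt{w^2-c_0^2}\,\cos\phi_0-c_0\sin\phi_0\ge\delta_0-c_0\sin\phi_0. \tag{3.7}$$
This proves both assertions if $c_0=0$.

Let $c_0\ne0$. Suppose that a characteristic $\ell$, drawn backward from time $t$, reaches the lateral boundary at a time $s\ge0$. Let $m$ be the infimum of the characteristic speeds in
$$R=\{(x,\tau):s<\tau<t,\ p_0(\tau)<x<\ell(\tau)\}.$$
The trace of the characteristic speed is $-c_0\sin\phi_0$. So (3.7) gives $p_0'\ge m+\delta_0$ almost everywhere on $(s,t)$.

Take a characteristic in $R$ with speed less than $m+\delta_0$. It cannot cross $\ell$, so it starts on the lateral boundary at a time not earlier than $s$. Since it is slower than that boundary, it cannot enter the domain. This contradiction proves part 1.

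For $t>0$, characteristics do not cross, so $x\mapsto x+tc_0\sin\varphi_0(x,t)$ is nondecreasing. Part 2 follows. $\square$

**Lemma 3.4.** *Consider an admissible motion and $i\in\{1,2\}$ with $v_i>0$. A path $X(t)$ with speed at most $v_i$ that starts outside $\Omega_i$ and never meets $\Gamma_0(t)$ stays outside $\Omega_i(t)$.*

*Proof.* Otherwise, consider the last time at which the path is outside before it enters. At that time it lies on $\Gamma_i\setminus\{P\}$, where $\Omega_i$ is locally one side of the graph of $h_i$. Proposition 2.7(3) prevents it from entering that side. $\square$

## 4 Convergence results

### 4.1 Limits are admissible

*Proof of Theorem 2.3 (ii).* 1. By Lemma 3.1, a subsequence converges locally uniformly to Lipschitz functions $P$ and $h_i$. By stability of viscosity solutions, $h_i$ solves (2.2).

Let $c_i\ne0$. Equation (2.2) holds almost everywhere. Passing to the limit in (3.1) in distributions therefore gives
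$$\sqrt{1+(u_i^\varepsilon)^2}\rightharpoonup\sqrt{1+u_i^2}.$$
Since also $u_i^\varepsilon\rightharpoonup u_i$, strict convexity implies convergence in $L^2_{\rm loc}$. Theorem 2.8 provides a strong trace, and (3.4) holds.

2. Let $\eta$ be smooth and convex, and let $R'=\eta'/(1+u^2)$. Differentiating (3.1), we obtain
$$\eta(u_i^\varepsilon)_t\le\big(c_iQ(u_i^\varepsilon)+\varepsilon R(u_i^\varepsilon)_x\big)_x. \tag{4.1}$$
At the junction the three slopes have a common value $u$. The weighted sum of the boundary fluxes is thus
$$\eta(u)\sum\sigma_i(p_i^\varepsilon)'+Q(u)\sum\sigma_ic_i+\varepsilon\,\eta'(u)\sqrt{1+u^2}\,\sum\sigma_i\kappa_i .$$
The first two sums vanish. So does the third, because Young's law gives $\sum\sigma_iV_i=0$ at the junction.

Test (4.1) with $\psi_i=\zeta(t)\chi_\rho(x-p_i(t))$, where $0\le\zeta\in C_c^\infty(0,\infty)$. For small $\varepsilon$, all three test functions equal $\zeta$ near $P^\varepsilon$. The boundary terms cancel, and
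$$\sum_i\sigma_i\iint_{x>p_i^\varepsilon}\Big(\eta(u_i^\varepsilon)\,\partial_t\psi_i-c_iQ(u_i^\varepsilon)\,\partial_x\psi_i+\varepsilon R(u_i^\varepsilon)\,\partial_x^2\psi_i\Big)\ge0. \tag{4.2}$$

3. Suppose that no $c_i$ vanishes. Letting $\varepsilon\to0$ and then $\rho\to0$ gives
$$\sum_i\sigma_i\big(p_i'\,\eta(\tan\phi_i)+c_iQ(\tan\phi_i)\big)\ge0\quad\text{almost everywhere}. \tag{4.3}$$
For $|a|<\pi/2$ we may, by approximation, take
$$\eta(u)=(u-\tan a)_+,\qquad Q(u)=\mathbf 1_{u>\tan a}\big(\sqrt{1+u^2}-\sec a\big).$$
By (3.4), $q_i'=p_i'\tan\phi_i+c_i\sec\phi_i$. Hence (4.3) becomes
$$\sum_{\phi_i>a}\sigma_i\,(q_i'-p_i'\tan a-c_i\sec a)\ge0 .$$
Multiplying by $\cos a$ gives (E). We obtain it first for rational $a$ and then for all $a$ by right continuity. For $|a|>b$ it is trivial.

4. It remains to consider $c_j=0$. There is at most one such index, and $j\ne1$. From (3.3) we get $|q_j'|\le|p_j'|\tan b$, while $w\ge|c_1|>0$. Define $\phi_j\in[-b,b]$ by $q_j'=p_j'\tan\phi_j$. Then (3.4) and (3.5) hold for all three arms, and $\sin y_j=0$.

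If $j=0$, then $\sin y_2<0<\sin y_1$. The value $y_0=\pi$ would force $y_2<0$ and $y_1>2\pi$, contrary to (3.5). So $p_0'\ge|c_1|\cos b$.

If $j=2$, then $\sin y_0<0<\sin y_1$. The value $y_2=0$ would force $y_0>\pi>y_1$. So $p_2'\le-|c_1|\cos b$.

In both cases $p_j$ is bi-Lipschitz and $h_j$ is independent of time in its domain. Continuity of translations in $L^1$ shows that $u_j$ has a strong trace, which is $\tan\phi_j$ by (3.4).

For $j=0$, apply (4.1) with $\eta=u^2$ and a time-independent test function $\psi\ge0$ supported in $(p_0(t),\infty)$. Since the initial slopes converge strongly,
$$\limsup_{\varepsilon\to0}\int\psi\,u_0^\varepsilon(x,t)^2\,dx\le\int\psi\,u_0^2\,dx .$$
So $u_0^\varepsilon$ converges strongly, and Step 3 applies.

For $j=2$, any weak limit $\bar\eta$ of $\eta(u_2^\varepsilon)$ satisfies $\bar\eta\ge\eta(u_2)$. It contributes $\sigma_2\iint\zeta\,p_2'\,j_\rho\,\bar\eta+O(\rho)$ to the limit of (4.2). Since $p_2'<0$, we may replace $\bar\eta$ by $\eta(u_2)$, and Step 3 applies again. $\square$

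### 4.2 Uniqueness

*Proof of Theorem 2.4.* Let $\Gamma$ and $\tilde\Gamma$ be admissible motions with the same initial triod and $P(0)=0$. We prove that $P=\tilde P$ for a short time. The only property of the initial guide that we use is that its slope has a right-hand limit at the junction.

This suffices. Proposition 2.7(1) then identifies the arms, and Lemma 3.3(2) allows us to restart at the last time of agreement. Convergence follows from Theorem 2.3.

1. *The guides lie on a common graph.* Use orthonormal coordinates $(z_1,z_2)$ whose axes $e_1,e_2$ are the initial tangent and normal of the guide at the junction. Fix a small $\iota>0$. Take a sufficiently short initial piece of the guide, extend it on both sides parallel to $e_1$, and evolve this entire curve with normal velocity $c_0$ by the Hopf–Lax formula. We obtain a graph $z_2=H(z_1,t)$ with
$$|H_{z_1}|\le\iota,\qquad|H_t-c_0|\le\iota .$$

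Let $Z$ and $\tilde Z$ be the first coordinates of $P$ and $\tilde P$. We claim that, near the origin and for small times,
$$\Gamma_0(t)=\{z_2=H(z_1,t),\ z_1\ge Z(t)\},\qquad Z'\ge\lambda_*-C\iota, \tag{4.4}$$
and likewise for $\tilde\Gamma$. For $c_0=0$ this follows from Lemmas 3.2 and 3.3.

Let $c_0\ne0$. By Lemma 3.3, each characteristic ending at time $t$ starts at an interior point of the initial guide. By Proposition 2.7(3), the circle of radius $|c_0|t$ about its endpoint touches the initial guide there, locally from one side. So the tangents of the guide near the origin, and their traces, are within $C\iota$ of $e_1$. Lemma 3.2 gives the bound for $Z'$.

The characteristics of the guide are competitors in the Hopf–Lax formula, which gives one inequality between the two graphs. The optimal segments for $H$ have velocity $c_0e_2+O(\iota)$. When followed backward, they therefore stay ahead of the junction. Proposition 2.7(3) gives the opposite inequality, and (4.4) is proved.

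All paths and delays below have size $O(t)$, so for small times they stay in the region where (4.4) holds.

2. *Delays.* Consider $i\in\{1,2\}$ with $v_i>|c_0|$, and take $\iota$ so small that $v_i>|c_0|+2\iota$. Side 1 of the graph is the upper side and side 2 is the lower side. Let $U_i(t)$ be the union of the closed side $i$ and the half-plane $\{z_1<0\}$.

Put $m_1=c_0+2\iota$ and $m_2=c_0-2\iota$. For $Y\in U_i(t)$, define the *delay*
$$D_i(Y,t)=\inf\{\delta>0:\ Y+m_i\delta e_2\notin\tilde\Omega_i(t+\delta)\}.$$
The shifted point in this definition never lies on $\tilde\Gamma_0(t+\delta)$. We need three properties.

- **(D1)** If $X$ is Lipschitz and $X(\tau)\in U_i(\tau)$ on $[s,t]$, then
$$D_i(X(t),t)\le D_i(X(s),s)+C\int_s^t(|X'|-v_i)_+ .$$
- **(D2)** If $0\neq Y\in\Gamma_i(0)\cap U_i(0)$, then $D_i(Y,0)=0$.
- **(D3)** If $Y=(z_1,H(z_1,t))$ with $z_1\ge0$, then $D_i(Y,t)=0$ exactly when $z_1\le\tilde Z(t)$.

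For (D1), start from a value $\delta(s)$ allowed in the infimum, and set
$$\delta'=\frac{(|X'|-v_i)_+}{v_i-|m_i|}.$$
The path that is at $X(\tau)+m_i\delta(\tau)e_2$ at time $\tau+\delta(\tau)$ has speed at most $v_i$, so Lemma 3.4 applies. The same lemma, applied to a vertical path, gives (D2).

For (D3), let first $z_1>\tilde Z(t)$. Then $Y$ is an interior point of $\tilde\Gamma_0(t)$, and its small shifts lie in $\tilde\Omega_i$. So the delay is positive.

If $z_1<\tilde Z(t)$, choose $s<t$ with $\tilde Z(s)=z_1$. Start at a point of $\tilde\Gamma_i(s)\setminus\{\tilde P(s)\}$ and move vertically, keeping $z_2-H$ constant. This path has speed less than $v_i$ and avoids $\tilde\Gamma_0$. Applying Lemma 3.4 and letting the starting point tend to $\tilde P(s)$, we find that $Y\notin\tilde\Omega_i(t)$. A second application shows that all small shifts of $Y$ lie outside $\tilde\Omega_i$. The case $z_1=\tilde Z(t)$ follows by taking a limit from later times.

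3. *Times at which the junction is fast.* We claim that for almost every small $t$ with $w(t)>w_*$, one of the following holds:

- **(a)** $Z(t)\le\tilde Z(t)$;
- **(b)** we are in Case I, and $D_1(P(t),t)\le D_1(P(s),s)$ for some $s<t$.

By Lemma 3.2, choose $i\in\{1,2\}$ with $\cos y_i>0$. Then $v_i>|c_0|$. Put $\theta_i=\beta_i+\phi_i(t)$. The strong trace provides, for almost every such $t$, points $x_k\downarrow p_i(t)$ with $u_i(x_k,t)\to\tan\phi_i(t)$.

The speeds of the characteristics through these points tend to $p_i'(t)-w\cos y_i\cos\phi_i$, which is less than $p_i'(t)$. Since $p_i$ is differentiable at $t$, their durations are bounded below. A subsequence therefore converges to a straight path $X$ with
$$X(\tau)\in\Gamma_i(\tau),\qquad X'=c_i\,n(\theta_i),\qquad X(t)=P(t).$$
It starts either at time 0 or at an earlier position of the junction. Moreover,
$$X(\tau)-P(\tau)=(t-\tau)\,w\cos y_i\;e(\theta_i)+o(t-\tau). \tag{4.5}$$
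Take $\iota$ small compared with the constant $a_0$ of Lemma 3.2. Then $X(\tau)$ lies strictly on side $i$ just before time $t$, and its first coordinate $X_1$ is increasing.

Suppose that, before time $t$, the path never meets the part of the graph with $z_1\ge0$. Then it stays in $U_i$ and starts on $\Gamma_i(0)\setminus\{0\}$. Properties (D1)–(D3) give (a).

Otherwise, let $s'<t$ be the last time at which it meets that part. The path stays in $U_i$ on $[s',t]$, and $0\le X_1(s')\le Z(s')$ because the arms are disjoint. Both of its ends lie on the graph, so its vertical velocity is $c_0+O(\iota)$. Thus
$$\sqrt{v_i^2-c_0^2}+C\iota\ \ge\ X_1'\ \ge\ \frac{Z(t)-Z(s')}{t-s'}\ \ge\ \lambda_*-C\iota .$$
For small $\iota$ this excludes $v_i<w_*$. So $i=1$ and we are in Case I.

Choose $s\le s'$ with $Z(s)=X_1(s')$. Join $P(s)$ to $X(s')$ by moving vertically with the graph, and then follow $X$. This path has speed at most $v_1$, so (D1) gives (b).

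4. *Case I.* Here $v_1=w_*$. Put $m(t)=D_1(P(t),t)$ and $M(t)=\sup_{[0,t]}m$. By (D3) and (D1),
$$m(0)=0,\qquad m(t')\le m(t)+C\int_t^{t'}(w-w_*)\quad\text{for }t'>t .$$
Hence $M$ is Lipschitz. At almost every $t$ with $M'(t)>0$, we have
$$w(t)>w_*,\qquad m(t)=M(t)>M(s)\quad\text{for all }s<t .$$
This rules out (b). It also rules out (a), which would give $m(t)=0$ by (D3). Therefore $M\equiv0$, and (D3) shows that $Z\le\tilde Z$.

5. *Case II.* By Step 3, $w=w_*$ almost everywhere on the open set $\{Z>\tilde Z\}=\{p_0>\tilde p_0\}$. With $u=\tan\varphi$, define
$$g(\varphi)=\exp(c_0\varphi/\lambda_*),\qquad \eta(u)=g(\varphi)/\cos\varphi .$$
Then $\eta>0$ and $\eta''=(g+g'')\cos^3\varphi>0$. Differentiation shows that $c_0Q=g\,(c_0\tan\varphi-\lambda_*)$ up to a constant. By (3.7), and up to the same constant, the trace at the junction is
$$p_0'\eta+c_0Q=\Big(\sqrt{w^2-c_0^2}-\lambda_*\Big)g(\phi_0).$$

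On a component of $\{p_0>\tilde p_0\}$, set $G(t)=\int_{\tilde p_0}^{p_0}\eta(\tilde u_0)\,dx$. Test the entropy inequality for $\tilde u_0$ with $\chi_\rho(x-p_0)-\chi_\rho(x-\tilde p_0)$. By (4.4), $\tilde u_0=u_0$ just to the right of $p_0$. Letting $\rho\to0$ and using $\tilde w\ge w_*$, we obtain
$$G'\le\Big(\sqrt{w^2-c_0^2}-\lambda_*\Big)g(\phi_0)-\Big(\sqrt{\tilde w^2-c_0^2}-\lambda_*\Big)g(\tilde\phi_0)\le0$$
in distributions. But $G$ is positive and tends to zero at the left endpoint of the component. So there is no such component, and $Z\le\tilde Z$.

In both cases, exchanging the two motions gives $Z=\tilde Z$. By (4.4), $P=\tilde P$. $\square$

## 5 Three half-lines

*Proof of Theorem 2.5.* Dilations of space and time preserve admissibility. By uniqueness, the motion is self-similar and $P(t)=tW$. By Lemma 3.3 the guide stays straight, so $W=\lambda e(\theta_0)+c_0n(\theta_0)$. Lemma 3.2 gives $\lambda\ge\lambda_*$.

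Let $i\in\{1,2\}$ with $\alpha_i<\pi$, and let $\theta_i$ be the initial direction of $\Gamma_i$. The line of $\Gamma_i(0)$, moved with normal velocity $c_i$, meets the line of the guide at $tW_i$, where
$$W_i=\Lambda_ie(\theta_0)+c_0n(\theta_0),\qquad W_i\cdot e(\theta_i)=\frac{v_i\cos\alpha_i+k_i}{\sin\alpha_i}. \tag{5.1}$$

Suppose that $\lambda>\lambda_*$, and take the index $i$ and the path $X$ from Step 3 of Section 4.2. Since $P$ is linear, (4.5) has no error term. Thus $X$ starts at time 0, and the trace direction of $\Gamma_i$ is its initial direction. It follows that $\alpha_i<\pi$, $W=W_i$ and $W_i\cdot e(\theta_i)>0$. So $i$ is active and $\lambda=\Lambda_i$.

Conversely, let $i$ be active. By (5.1), the path with velocity $c_in(\theta_i)$ that ends at $tW_i$ starts on $\Gamma_i(0)\setminus\{0\}$. It stays on side $i$ of the guide. Properties (D1)–(D3), with $\tilde\Gamma=\Gamma$, give $\Lambda_i\le\lambda$. $\square$

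*Proof of Theorem 2.6.* 1. Consider any admissible motion with exceptional coefficients. A reflection exchanges the roles of $\Gamma_0$ and $\Gamma_1$, so Lemma 3.2(1) gives $\cos y_0\ge0$ and $\cos y_1\ge0$. Hence, for almost every $t$,
$$y_1-y_0=2\arcsin(v/w)\le\pi, \tag{5.2}$$
with equality exactly when $w=v$. By the strong trace property, for almost every $t$ a sequence of blow-ups of $\Omega_1(t)$ at $P(t)$ converges to a sector with this opening.

2. Put $\Delta=\operatorname{dist}(\cdot,\Omega_1(0)^c)$. We claim that
$$\Omega_1(t)=\{\Delta>vt\}. \tag{5.3}$$
Both boundary arms advance into $\Omega_1$ with speed $v$. As in Lemma 3.4, a path with speed at most $v$ that avoids the junction cannot enter $\Omega_1$. Almost every translate of a straight path avoids the junction. This proves the inclusion $\subset$.

For the other inclusion, fix $Y$ and consider the Lipschitz function $d(t)=\operatorname{dist}(Y,\Omega_1(t)^c)$ while it is positive. If a nearest point is interior to an arm, a limit of characteristics arrives there with speed $v$. If the junction is a nearest point, the opening in (5.2) must be $\pi$, so $w=v$. In either case, for almost every $t$,
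$$d(t-\delta)\le d(t)+v\delta+o(\delta).$$
Thus $d'\ge-v$, and (5.3) follows.

By (5.3), $\Delta(P(t))=vt$. At almost every time at which $\Delta$ is $C^1$ near $P(t)$, the opening in (5.2) is $\pi$, and therefore
$$P'=v\nabla\Delta(P). \tag{5.4}$$

3. If $\alpha_1=\pi$, (5.4) determines $P$. Let $\alpha_1<\pi$, and suppose that $P(t)$ is off the bisector. Following (5.4) backward, we stay off the bisector and reach an initial point other than the origin, which is impossible. So $P$ is as stated, and Proposition 2.7(1) determines the arms. This proves (i).

4. Let $\alpha_1>\pi$ and $\nu=e(\vartheta)$. For $\delta>0$, form a triod with junction $\delta\nu$ as follows. Its arms 0 and 1 are the two halves of $\{\Delta=\delta\}$, and its arm 2 is a translate of $\Gamma_2(0)$.

At the new junction,
$$\varphi_0=\vartheta-\tfrac\pi2-\beta_0<\vartheta+\tfrac\pi2-\beta_1=\varphi_1 .$$
Along the arms, $\varphi_0$ decreases and $\varphi_1$ increases to their original values. So (A) holds.

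The set $\Omega_1(0)^c$ is convex, so $\Delta$ is locally $C^{1,1}$ outside it. By (5.4), every admissible motion starting from the new triod has $P(t)=(\delta+vt)\nu$. Apply Theorem 2.3 for each $\delta$, and let $\delta=\delta(\varepsilon)$ tend to zero sufficiently slowly. This gives the approximation required in (ii). $\square$

## Appendix A. Global existence for positive surface tension

*Proof of Theorem 2.3 (i).* By scaling we may take $\varepsilon=1$. Integrals and norms are taken over the three arms, with weights $\sigma_i$.

1. *Local existence.* In terms of the arclength $s$ from the junction, the flow is
$$\partial_t\varphi_i=\partial_s^2\varphi_i+\lambda_i\,\partial_s\varphi_i,\qquad \lambda_i(s)=W\cdot\tau_i(0)+\int_0^s\kappa_i(c_i+\kappa_i), \tag{A.1}$$
where the last integral is the ordinary one along $\Gamma_i$. At $s=0$ we impose $\varphi_0=\varphi_1=\varphi_2$ and $\sum\sigma_i\partial_s\varphi_i=0$.

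The vector $W$ is defined by $W\cdot n_i(0)=c_i+\kappa_i(0)$. These three equations are compatible because of the boundary conditions. By rotation invariance, $W\cdot\tau_i(0)$ is a fixed affine function of the numbers $\kappa_j(0)$.

Given a solution of (A.1), set $P'=W$. The curve $P+\int_0^se(\beta_i+\varphi_i)$ then has velocity $(c_i+\kappa_i)n_i+\lambda_i\tau_i$, as one checks by differentiating in $s$. So these curves solve (1.2).

With the above boundary conditions, $A=1-\partial_s^2$ is positive and self-adjoint in $L^2$, and
$$D(A^{7/8})\subset H^{7/4}\subset H^1\cap W^{1,\infty}$$
on each arm. For $z=\varphi-\varphi(\cdot,0)$, equation (A.1) takes the form $z_t+Az=N(z)$, where $N:D(A^{7/8})\to L^2$ is a continuous polynomial.

By [7, Sections 3.3 and 3.4], such an equation has a unique maximal solution $z\in C([0,T);D(A^{7/8}))$. It is smooth in time for $t>0$, and its norm is unbounded if $T<\infty$. Smoothness in $s$ follows from the equation.

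Testing (A.1) with $(\varphi-b)_+$ gives
$$\frac d{dt}\|(\varphi-b)_+\|_2^2\le\|\lambda\|_\infty^2\,\|(\varphi-b)_+\|_2^2 .$$
The same holds for $(-\varphi-b)_+$. Hence (A) is preserved, and Lemma 3.1 applies on $[0,T)$.

2. *A continuation criterion.* Put $K=\|\kappa\|_2^2$. We have
$$\|\lambda\|_\infty\le C(1+K+\|\kappa\|_\infty),\qquad \|\kappa\|_\infty\le CK^{1/4}\|\kappa_s\|_2^{1/2}.$$
By Young's inequality,
$$K'\le-2\|\kappa_s\|_2^2+2\|\lambda\|_\infty K^{1/2}\|\kappa_s\|_2\le C(1+K)^3. \tag{A.2}$$

Suppose that $T<\infty$. If $K$ is bounded, then $\|N(z)\|_2\le C(1+\|A^{7/8}z\|_2)$. The singular Gronwall inequality then bounds $\|A^{7/8}z\|_2$, a contradiction. Integrating (A.2), we see that $K$ is bounded as soon as
$$\liminf_{t\uparrow T}\sqrt{T-t}\,K(t)=0. \tag{A.3}$$
It remains to prove (A.3).

3. *Near the junction.* By Lemma 3.1, $P(T)$ exists and $|P(t)-P(T)|\le C\sqrt{T-t}$. Let
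$$\Phi(X,t)=\frac1{\sqrt{4\pi(T-t)}}\exp\Big(-\frac{|X-P(T)|^2}{4(T-t)}\Big),\qquad q=\partial_n\log\Phi .$$
Then $\Phi_t+D^2\Phi(\tau,\tau)+q^2\Phi=0$. Along normal trajectories, $\varphi_t=\varphi_{ss}$. Two integrations by parts give
$$\frac d{dt}\int\varphi^2\Phi=-2\int\kappa^2\Phi-\int\varphi^2\Phi\,\big((\kappa-q)^2+c_i(\kappa-q)\big)\le-2\int\kappa^2\Phi+C .$$
The junction terms cancel because $\varphi$ is continuous there and $\sum\sigma_i\tau_i=0=\sum\sigma_i\kappa_i$. We also used that $\int\Phi\le C$ by (A).

Thus $\int_0^T\!\int\kappa^2\Phi<\infty$. Put $\xi=x-p_i(t)$. For each fixed $R$, we have $\Phi\ge c_R(T-t)^{-1/2}$ where $\xi\le R\sqrt{T-t}$. Consequently
$$\liminf_{t\uparrow T}\sqrt{T-t}\int_{\xi\le R\sqrt{T-t}}\kappa^2=0. \tag{A.4}$$

4. *Away from the junction.* Under (A), equation (3.1) is uniformly parabolic. If it holds in a backward parabolic cylinder of radius $r\le1$, the interior estimates of [11, Chapters IV and VI] give
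$$r|h_{xx}|+r^2|h_{xxx}|\le C$$
at the centre of its top. For $t\ge T/2$, Lemma 3.1 allows us to take $r$ comparable to $\min(\xi,1)$. So $|\kappa|\le C/\min(\xi,1)$.

For large $x$, let $\ell_i$ be the affine solution of (3.1) that agrees with $h_i$ at $t=0$. The difference $h_i-\ell_i$ is bounded there and solves a linear parabolic equation with bounded coefficients. Comparison with $C\exp(Lt-x)$, for large $L$, gives $|h_i-\ell_i|\le C\exp(-x)$. Interpolating with the bound on $h_{xxx}$, we obtain $|\kappa|\le C\exp(-x/3)$. Therefore
$$\int_{\xi\ge R\sqrt{T-t}}\kappa^2\le\frac C{R\sqrt{T-t}}+C,$$
with $C$ independent of $R$. Combining this with (A.4) and letting $R\to\infty$ proves (A.3). Hence $T=\infty$. $\square$
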